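\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ela}{\mathbb{E}\mathrm{la}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The integrity basis of the elasticity tensor, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove without a computer that a minimal integrity basis of the elasticity tensor has $294$ elements, and we find their degrees. This is the theorem of Olive, Kolev and Auffray, with the later correction of their count from $297$ to $294$. The quadratic second-order covariant of the harmonic part is treated as a third deviator. The problem then reduces to four families of contractions and a few identities, most of Cayley--Hamilton type.
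\end{abstract}

\maketitle

\section{Introduction}

Two elasticity tensors describe the same material when they differ by a rotation, and this can be decided by evaluating an \emph{integrity basis}, a generating set of the algebra of invariant polynomials. Boehler, Kirillov and Onat~\cite{BKO} obtained such a basis for the fourth-order harmonic part from Shioda's work on binary octics~\cite{Shi}.

The full problem was treated by Olive~\cite{Oli} and by Olive, Kolev and Auffray~\cite{OKA}. They start from the $69$ covariants of an octic and the $28$ covariants of two quartics, and apply Gordan's algorithm. In~\cite{Oli} this leaves $257\,770$ candidates of degree up to $21$, which are reduced by machine. The main theorem of~\cite{OKA} announces $297$ generators. \emph{That number is not correct}: its three invariants of degree $11$ involving all three non-scalar components are superfluous. The value $294$ was obtained, again by machine, in~\cite{OKDD}. I know of no other method of proof.

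We prove the corrected statement, Theorem~\ref{thm:main}, with its complete table of degrees. We use neither Gordan's algorithm nor the two covariant bases, and the largest linear system to be solved has six unknowns. The key observation is that the covariant $\bd$, of second order and quadratic in the harmonic part, cuts out a complete intersection with very few covariants.

Several ideas are borrowed. The covariant $\bd$ already organizes the bases of~\cite{BKO,OKDD}. Induction on the index of a transvectant is Gordan's, and a geometric reading of his method is due to Weyman~\cite{Wey}. Reduction by the Cayley--Hamilton identity follows Spencer and Rivlin~\cite{SR} and Procesi~\cite{Pro}. Recording generators as $\mathrm{GL}$-modules follows Abeasis and Pittaluga~\cite{AP}. Testing minimality by counting monomials goes back to Cayley and Sylvester.

\subsection*{Organization}
Section~\ref{sec:inv} states the theorem. Section~\ref{sec:D} reduces the generators to four families, and Section~\ref{sec:dev} bounds these families. Section~\ref{sec:comp} removes the remaining redundancies, and Section~\ref{sec:min} proves minimality. The appendix contains identities for $3\times3$ matrices.

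\subsection*{Notations}
All spaces are complexified, which does not change the number of generators, and $G=\mathrm{SO}(3,\CC)$.
\begin{itemize}
\item $\HH_l$ is the space of harmonic tensors of order $l$. Restricting to isotropic vectors $\xi$ identifies it with the binary forms of degree $2l$. A covariant of \emph{order} $l$ takes values in $\HH_l$. The product of forms is $U\cdot V$, transvectants are $(U,V)_r$, and $\ip{U,V}$ is the invariant pairing.
\item Elements of $\HH=\HH_2$ are \emph{deviators}, with $\ip{x,y}=\tr xy$. Outside the appendix and traces, $xy=L_xy$ is the \emph{Jordan product}, the traceless symmetric part of the matrix product. We put $T(x,y,z)=\ip{xy,z}$, a symmetric form.
\item $D\in\HH_4$ is viewed as a symmetric operator on $\HH$, and $J_k=\tr D^k$.
\end{itemize}

\section{Polynomial invariants}\label{sec:inv}

The harmonic decomposition~\cite{Bac} writes an elasticity tensor as two scalars, two deviators $\ba,\bb$ and a tensor $D\in\HH_4$.

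\begin{thm}\label{thm:main}
A minimal integrity basis of $\Ela$ has $294$ elements, distributed as follows. Rows marked $2\times$ are counted twice.
\[
\begin{array}{l|ccccccccccc|c}
\text{degree}&1&2&3&4&5&6&7&8&9&10&11&\\\hline
\HH_0\ (2\times)&1&&&&&&&&&&&1\\
\HH_2\ (2\times)&&1&1&&&&&&&&&2\\
\HH_4&&1&1&1&1&1&1&1&1&1&&9\\
\HH_2\oplus\HH_2&&1&2&1&&&&&&&&4\\
\HH_4\oplus\HH_2\ (2\times)&&&2&4&7&10&11&10&5&2&1&52\\
\HH_4\oplus\HH_2\oplus\HH_2&&&1&6&18&36&53&45&10&2&&171\\\hline
\text{total}&2&4&10&16&33&57&76&66&21&7&2&294
\end{array}
\]
\end{thm}

Set the two scalars aside, and let $\cA$ be the algebra of invariants of $(D,\ba,\bb)$. We must compute $Q=\cA_+/\cA_+^2$. For invariants, $\equiv$ means equality modulo $\cA_+^2$. For covariants, it means equality modulo multiples of invariants of positive degree. For operators, $W\equiv0$ means $\ip{u,Wv}\equiv0$ for indeterminate $u,v$. A congruence in indeterminate deviators can be polarized, and covariants can be substituted in it.

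Define a deviator $\bd$ by
\[
\ip{\bd,z}=4\tr(D^2L_z),
\]
and put $E=\operatorname{span}(\ba,\bb,\bd)$ and $E'=\operatorname{span}(\ba,\bb)$. We write $[\lambda]$ for the irreducible modules of $\mathrm{GL}(E)$ and $(\mu)$ for those of $\mathrm{GL}(E')$. The module $[\lambda]$ contains each $(\mu)$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\lambda_3$ once, in degree $|\lambda|-|\mu|$ in $\bd$. The \emph{height} of an invariant is its degree when $D$ counts $1$ and $\ba,\bb$ count $2$.

We use three classical facts about matrices.
\begin{itemize}
\item[(F1)] The invariants of deviators are generated by traces of words $w$. Their covariants of even order are generated over the invariants by the forms $\xi^{t}w\xi$. A covariant of odd order is a sum of even covariants, each multiplied by a factor $\det(w_1\xi,w_2\xi,w_3\xi)$ or by a covariant of order $1$. This is the first fundamental theorem; see~\cite{Pro}.
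\item[(F2)] The invariants of three deviators are generated by $25$ traces of degrees $2,3,4,5$, of the forms $\tr xy$, $\tr xyz$, $\tr x^2yz$, $\tr x^2y^2z$. Modulo products they form $[2]+[3]+[22]+[221]$. See~\cite{SR} and~\cite[Theorem 7.1]{LF}.
\item[(F3)] In characteristic $0$, the associative identity $w^3=0$ forces every product of six elements to vanish~\cite{Lop}. Symmetrized words in three letters are Jordan polynomials~\cite{Coh}.
\end{itemize}

\section{Covariants of the fourth-order component}\label{sec:D}

Let $\ff=\sum\binom8ic_iu^{8-i}v^i$ be the octic corresponding to $D$, and put
\[
\bg=(\ff,\ff)_2,\qquad \bp=(\ff,\ff)_4,\qquad \bq=(\ff,\bp)_2 .
\]
The covariant $\bd$ is a nonzero multiple of $(\ff,\ff)_6$. Let $D_0$ be the cubic tensor that acts by $3$ on diagonal deviators and by $-2$ on off-diagonal ones. It satisfies $D_0^2=D_0+6$ and $J_2=J_3=30$.

\subsection{The zero set of $\bd$}

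\begin{lem}\label{lem:X}
The equation $\bd=0$ defines a reduced complete intersection $Z=Z_1\cup Z_2$. Here $Z_1$ is the closure of $G\cdot\CC D_0$, and $Z_2$ is the set of octics with a sixfold root.
\end{lem}

\begin{proof}
Up to factors, the components of $\bd$ are
\begin{gather*}
c_0c_6-6c_1c_5+15c_2c_4-10c_3^2,\qquad c_0c_7-5c_1c_6+9c_2c_5-5c_3c_4,\\
c_0c_8-2c_1c_7-8c_2c_6+34c_3c_5-25c_4^2,
\end{gather*}
and the images of the first two under $c_i\leftrightarrow c_{8-i}$. A multiple root can be normalized by $c_0=c_1=0$ and $c_2c_3=0$, and the equations then force a sixfold root. A simple root can be normalized by $(c_0,c_1,c_2)=(0,1,0)$. Four equations then give $c_5,\dots,c_8$ in terms of $c_3,c_4$, and the fifth becomes $c_3(64c_3^3+27c_4^2)=0$. The second factor gives $Z_2$. The first gives one more orbit up to scale, which must contain $D_0$. So $Z$ has dimension $4$ and is a complete intersection. It is generically reduced, because the last equation is square-free, and hence reduced.
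\end{proof}

Thus $\CC[\HH_4]\simeq\CC[Z]\otimes\CC[\HH]$ as graded $G$-modules, with $\HH$ in degree $2$. Counting weights gives the orders of the covariants of $Z$ in low degree:
\begin{equation}\label{eq:orders}
\begin{array}{c|c|c|c|c}
\text{degree}&1&2&3&4\\\hline
\text{orders}&4&0,4,6,8&0,4,6,7,8,9,10,12&0,4,6,8,8,9,\text{ and orders}\ge10
\end{array}
\end{equation}

\begin{lem}\label{lem:cov}
\textup{(i)} A homogeneous covariant of $Z$ of order $l\le6$ is determined by its value at $D_0$. These covariants are spanned over $\CC[J_2,J_3]$ by $1,\ff,\bp,\bg,\bq$.

\textup{(ii)} A covariant of $Z$ of order $l\ge7$ lies in the ideal generated by $\ff,\bp,\bg$, up to invariant multiples of $(\ff,\bp)_1$, $(\ff,\bg)_1$ and $(\bp,\bg)_1$.
\end{lem}

\begin{proof}
(i) Give $c_i$ the weight $4-i$. On the span of $u^2v^6,uv^7,v^8$, a monomial of degree $n$ has weight at most $-2n$. So a covariant of degree $n\ge4$ and order $l\le6$ vanishes on $Z_2$. Its value at $D_0$ is a cubic invariant in $\HH_l$. These form a line for $l=0,4,6$ and are zero for the other $l\le6$. For $n\le3$ use~\eqref{eq:orders}. It remains to note that $J_2,J_3,\ff,\bp,\bg,\bq$ are nonzero at $D_0$, where $\bp$ is proportional to $\ff$.

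(ii) View $\ff,\bg,\bp,\bd$, of orders $l_i=4,6,4,2$, as sections of $\mathcal O(2l_i)$ on $\HH_4\times\mathbb P^1$. At one point of $\mathbb P^1$ they are
\[
c_0,\qquad c_0c_2-c_1^2,\qquad c_0c_4-4c_1c_3+3c_2^2,\qquad c_0c_6-6c_1c_5+15c_2c_4-10c_3^2 .
\]
Their reverse lexicographic initial terms are $c_0,c_1^2,c_2^2,c_3^2$. So they form a regular sequence, and the quotient has weights at most $3+2+1=6$. Hence $\mathcal O(2l)$ has no nonzero invariant section on their zero scheme when $l\ge7$.

Let $K_\bullet$ be their Koszul complex, with $K_0=\mathcal O(2l)$. We have $H^1(K_1)=0$. The hypercohomology sequence therefore gives a $\CC[\HH_4]$-linear map
\[
H^1(K_2)=\bigoplus_{i<j}\CC[\HH_4]\otimes\HH_{l_i+l_j-l-1}\longrightarrow H^0(K_0)/\operatorname{im}H^0(K_1),
\]
which is onto on $G$-invariants. Restrict it to $Z$. By (i), $Z$ has no covariant of order $1$ or $2$, so only the summands with $l=l_i+l_j-1$ contribute. They give invariant multiples of four covariants, of degree and order $(3,7)$, $(4,7)$, $(3,9)$ and $(4,9)$. By~\eqref{eq:orders} the second is zero and the others are unique up to scale. They are the three Jacobians, since $(\ff,\bp)_1\ne0$ at $u^6v^2$ and the other two are nonzero at $D_0$.
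\end{proof}

\subsection{Four families of generators}

Let $N_l$ be the space of covariants of order $l$ of $\ba,\bb,\bd$, regarded as independent deviators. Every invariant is a sum of pairings $\ip{U,V}$, where $U$ is a covariant of $D$ of degree $n$ and order $l$, and $V\in N_l$. \emph{Lower terms} are pairings for which $(n,l)$ is lexicographically smaller. If $U$ vanishes on $Z$, it lies in the ideal of $\bd$, so $\ip{U,V}$ is a sum of lower terms.

\begin{prop}\label{prop:four}
The space $Q$ is spanned by $J_2$, $J_3$, the traces \textup{(F2)}, and the pairings $\ip{\ff,N_4}$, $\ip{\bp,N_4}$, $\ip{\bg,N_6}$, $\ip{\bq,N_6}$. Modulo products and lower terms, the last two vanish on
\[
\Psi(x,y)=x^2\cdot y\cdot y-2\,xy\cdot x\cdot y+y^2\cdot x\cdot x\qquad(x,y\in N_2).
\]
\end{prop}

\begin{proof}
The Clebsch--Gordan decomposition gives nonzero constants $\gamma_r$ with
\begin{equation}\label{eq:CG}
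0\equiv\ip{U_1,V_1}\ip{U_2,V_2}=\sum_r\gamma_r\ip{(U_1,U_2)_r,(V_1,V_2)_r}.
\end{equation}
By Lemma~\ref{lem:cov} there are two kinds of $U$ to eliminate.

Let $U=U_1\cdot U_2$ with $U_1\in\{\ff,\bp,\bg\}$ and $U_2$ of order at least $4$. By (F1), $V$ is a sum of products $V_1\cdot V_2$ of matching orders. So $\ip{U,V}$ reduces to lower terms by~\eqref{eq:CG}.

Let $U=(U_1,U_2)_1$ be one of the three Jacobians. By Lemma~\ref{lem:odd} we may take $V=(x,y)_1\cdot z\cdot\Theta$, with $x,y,z\in N_2$ and $\Theta$ a product of $k=1$ or $2$ elements of $N_2$. Take the difference of~\eqref{eq:CG} for $(x\cdot z,\,y\cdot\Theta)$ and for $(y\cdot z,\,x\cdot\Theta)$. The terms $r=0$ cancel, and the terms $r=1$ leave $(3+k)\gamma_1\ip{U,V}$.

Finally, take $(U_1,U_2)=(\ff,\ff)$ or $(\ff,\bp)$. Combine~\eqref{eq:CG} for $(x\cdot x,\,y\cdot y)$, $(y\cdot y,\,x\cdot x)$ and $(x\cdot y,\,x\cdot y)$, with coefficients $1,1,-2$. The terms $r=0,1$ cancel. The term $r=2$ involves $(x\cdot x,y\cdot y)_2-(x\cdot y,x\cdot y)_2$, which is nonzero at $x=u^4$, $y=v^4$. It is a multiple of $\Psi$, since $\HH_6$ occurs only once in the Schur module $S_{22}\HH$.
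\end{proof}

Up to nonzero factors and lower terms, the four pairings with $u\cdot v$ or $u\cdot v\cdot w$ are
\begin{gather*}
f(u,v)=\ip{u,Dv},\qquad p(u,v)=\ip{Du,Dv},\\
g(u,v,w)=T(Du,Dv,w),\qquad q(u,v,w)=T(Du,Dv,Dw).
\end{gather*}
The form $T(D^2u,Dv,w)$ may replace $q$. Indeed, at $D_0$ and $u=v=w=\xi\xi^t$, the three trilinear forms equal $\pm75\,\xi_1^2\xi_2^2\xi_3^2$.

\section{Covariants of three deviators}\label{sec:dev}

In this section $\ba,\bb,\bd$ are independent, subscripts denote degrees, and the \emph{weight} of an expression is its multidegree.

\subsection{Order two}

Let $\cJ$ be $N_2$ modulo invariants. The Cayley--Hamilton theorem gives $x^3\equiv0$, and hence the Jacobi identity $x(yz)+y(zx)+z(xy)\equiv0$. With (F3), we get $\cJ_e=\cJ_1\cJ_{e-1}$, and $\cJ_e=0$ for $e\ge6$.

Fix $x$ and put $X=L_x$. The Jacobi identity gives $L_{x^2}\equiv-2X^2$ and $X^3\equiv0$. Let $X_1,X_2,X_3$ denote $X$ acting on $y$, on $z$ and on the product $yz$, or on the three arguments of $T$. Then
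\begin{equation}\label{eq:coinv}
X_1+X_2+X_3\equiv X_1^2+X_2^2+X_3^2\equiv X_i^3\equiv0 .
\end{equation}
So the polynomials in the $X_i$ are spanned in degree $2$ by $X_1^2,X_2^2$. In degree $3$ they are spanned by $X_1^2X_2$, which is alternating under permutations of the indices. They vanish in degree $4$.

\begin{lem}\label{lem:J}
The modules $\cJ_1,\dots,\cJ_5$ are quotients of $[1]$, $[2]$, $[21]$, $[22]+[211]$ and $[311]$. The part of $\cJ_4$ of type $[22]$ is $\cJ_4'=\cJ_2\cJ_2$, and $\cJ_1\cJ_4'=0$. The space $\cJ_5$ is spanned by the elements $(X^2y)(Xz)$.
\end{lem}

\begin{proof}
The identity $x^3\equiv0$ excludes $[3]$, and $X^3y\equiv0$ excludes $[31]$. The weight $x^2y^2$ is spanned by the product $x^2y^2$. So $\cJ_5$ is a quotient of $[32]+[311]+2[221]$. Its weight $x^3yz$ is spanned by $(X^2y)(Xz)$, which is skew in $y,z$. This excludes $[32]$. A highest vector of type $[221]$ has weight $x^2y^2z$ and is symmetric in $x,y$. It is thus a combination of
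\[
z(x^2y^2),\qquad x(z(xy^2))+y(z(yx^2)),\qquad x(x(zy^2))+y(y(zx^2)).
\]
By the Jacobi identity the last two are half the first, which vanishes by Lemma~\ref{lem:id}.
\end{proof}

\subsection{Order four}

Let $M=\cJ\cdot\cJ$ be $N_4$ modulo invariants. Lemma~\ref{lem:id} proves, for arbitrary deviators,
\begin{gather}
x^2\cdot y^2-xy\cdot xy\equiv2\,x\cdot(xy^2)+2\,y\cdot(yx^2),\label{eq:R}\\
zx\cdot(xy^2)+zy\cdot(yx^2)+z\cdot(x^2y^2)\equiv0.\label{eq:E}
\end{gather}
Polarizing~\eqref{eq:R} in $y$ gives
\begin{equation}\label{eq:R1}
x^2\cdot yz\equiv Xy\cdot Xz-2X^2y\cdot z-2\,y\cdot X^2z+2\,x\cdot X(yz).
\end{equation}
Apply $X_1^2+X_1X_2+X_2^2$, and then $X_1^2$, to the arguments $y,z$. By~\eqref{eq:coinv} we obtain
\begin{equation}\label{eq:R2}
X^2y\cdot X^2z\equiv0,\qquad x^2\cdot\big((X^2y)z\big)\equiv-2\,x\cdot\big((X^2y)(Xz)\big).
\end{equation}

\begin{prop}\label{prop:M}
\textup{(i)} The modules $M_2$, $M_3$, $M_4$ are quotients of $[2]$, $[3]+[21]$ and $[4]+[31]+[22]+[211]$.

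\textup{(ii)} $M_5=[41]+[32]+[311]+[221]$. A basis of its weight $x^3yz$ is
\[
X^2y\cdot Xz,\qquad Xy\cdot X^2z,\qquad x\cdot((X^2y)z),\qquad x\cdot(y(X^2z)).
\]

\textup{(iii)} $\cJ_2\cdot\cJ_4'=\cJ_3\cdot\cJ_3=0$, and $xy\cdot\theta\equiv2\,y\cdot(x\theta)$ for $x,y\in E$ and $\theta\in\cJ_4$. Multiplication $\cJ_1\otimes\cJ_5\to M_6$ is onto and factors through $[411]=\det\otimes\Sym^3E$.

\textup{(iv)} $M_e=0$ for $e\ge7$.
\end{prop}

\begin{proof}
(i) Take $\Sym^2\cJ$. In degree $4$, relation~\eqref{eq:R} removes one $[22]$.

(ii) Apply $X_1$ and $X_2$ to~\eqref{eq:R1}. This shows that the four elements span the weight $x^3yz$, and that this weight lies in $\cJ_2\cdot\cJ_3$. The other constituents of $\cJ_1\cdot\cJ_4$ have type $[221]$, and they lie in $\cJ_2\cdot\cJ_3$ by Lemma~\ref{lem:id}. So $M_5$ is a quotient of $[2]\otimes[21]$, which is the stated module, of dimension $48$. On the other hand, table~\eqref{eq:N} gives $\dim M_5\ge216-6\cdot18-10\cdot6=48$.

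(iii) Put $A_x=x^2\cdot(y^2z^2)$ and $B_x=(xy^2)\cdot(xz^2)$, and permute letters. Relation~\eqref{eq:R1} at $(y^2,z^2)$ gives $B_x\equiv A_x-A_y-A_z$. Relation~\eqref{eq:E} with $z^2$ for $z$ gives $B_x+B_y+A_z\equiv0$. Hence $A_z\equiv B_x\equiv0$. This proves $\cJ_2\cdot\cJ_4'=0$. It also proves $\cJ_3\cdot\cJ_3=0$, because $xy^2$ and $xz^2$ are opposite extremal vectors of $[21]$, whose tensor product generates $[21]\otimes[21]$.

Now~\eqref{eq:R1} with $z^2y$ for $z$ reads $xy\cdot\theta\equiv2\,y\cdot(x\theta)$, where $\theta=x(z^2y)$. These elements span $\cJ_4$. By equivariance, $\theta$ is a fixed multiple of $(x\wedge y\wedge z)\otimes z$ in $\cJ_4/\cJ_4'$, a quotient of $\det\otimes E$. So the formula holds for all $\theta$. It shows that $y\cdot(x\theta)$ is symmetric in $x$ and $y$. Since $x\theta$ lies in a quotient of $\det\otimes\Sym^2E$, total symmetry follows.

(iv) Fully polarized, \eqref{eq:R} expresses $(y(xx'))\cdot w$ by terms with a factor $x$, $x'$, $y$, $xx'$, $xy$ or $x'y$. By induction, $M=(\cJ_1+\cJ_2)\cdot\cJ$. It remains to treat $\cJ_2\cdot\cJ_5$. This vanishes by the polarized identity $A_z\equiv0$, since $(X^2y)(Xz)\equiv-\frac12(x^2y)(xz)$ is a product of two products.
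\end{proof}

\subsection{Order six}

Substitute $Dz$ or $D^2z$ for $z$ in~\eqref{eq:E}, and pair with $\ff$. This shows that $g$ and $q$ vanish on $z\cdot x\cdot(xy^2)+z\cdot y\cdot(yx^2)$, modulo lower terms. By~\eqref{eq:R} they then vanish on
\begin{equation}\label{eq:zK}
z\cdot(x^2\cdot y^2-xy\cdot xy).
\end{equation}
Let $Y$ be $N_6$ modulo invariants, the elements $\Psi$ and the elements~\eqref{eq:zK}, for all $x,y,z\in\cJ$.

\begin{prop}\label{prop:Y}
The space $Y/(\bd\cdot N_4)$ is spanned by modules $(3)$, $(4)$, $(31)$, $(5)$, $(41)$ not involving $\bd$, together with the elements $x\cdot x\cdot\bd x$ and $x\cdot x^2\cdot\bd x$ for $x\in E'$. The latter have types $(3)$ and $(4)$.
\end{prop}

\begin{proof}
Suppose that a multilinear map $F(s,t;u,v,w)$ is symmetric in its first two and in its last three arguments, and that $F(s,s;s,v,w)=0$. Then $F=0$, because polarization gives
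\[
F(s,s;u,u,u)=-2F(s,u;s,u,u)=F(u,u;u,s,s)=0 .
\]
Call $x\cdot st\cdot uv$ a \emph{standard} element. By~\eqref{eq:zK} it is symmetric in $s,t,u,v$. By $\Psi$, the element $u\cdot v\cdot(w(st))$ is symmetric in $u,v,w$ modulo standard elements. The remark above therefore shows that $Y_e$ is spanned by standard elements for $e\ge5$. It also shows that $x\cdot((st)u)\cdot vw=0$.

Consequently $Y_e=0$ for $e\ge7$. The space $Y_6$ is spanned by $x^2\cdot x^2\cdot x^2=\Psi(x,x^2)$, so it is zero too. The spaces $Y_3,Y_4,Y_5$ are quotients of $[3]$, of $([2]\otimes[2])/[22]=[4]+[31]$, and of $[1]\otimes[4]=[5]+[41]$.

Modulo $\bd\cdot N_4$, the relation $\Psi$ makes $u\cdot v\cdot\bd w$ symmetric in $u,v,w\in\cJ$. So it vanishes if one argument is $\bd$. The elements that involve $\bd$ are therefore linear in $\bd$ and totally symmetric in the other letters.
\end{proof}

\section{Explicit computations}\label{sec:comp}

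We now use the fact that $\bd$ depends on $D$. Put $L=L_{\bd}$, $L'=L_{D\bd}$ and $L''=L_{D^2\bd}$. For an operator $W$, let $TW_i$ be $T$ with $W$ applied to its $i$-th argument, and write $t_i$ for $D_i$. A star denotes a constant whose value is not needed.

\subsection{Three identities}

\begin{lem}\label{lem:three}
We have
\begin{gather}
T\,(t_2-t_3)(t_1+2t_2+2t_3)\equiv T\,(L_2-L_3),\label{eq:I1}\\
D^3=\tfrac7{30}J_2D+\tfrac15J_3+\tfrac15(LD+DL)+\tfrac1{10}L',\label{eq:I2}\\
3DLD\equiv2(D^2L+LD^2)+4L''+{*}L^2.\label{eq:I3}
\end{gather}
\end{lem}

\begin{proof}
On eigenvectors of $D_0$, the form $T$ is nonzero only for the eigenvalues $(3,3,3)$, $(-2,-2,-2)$ and the permutations of $(3,-2,-2)$. So the left side of~\eqref{eq:I1} vanishes at $D_0$. So do $D^3-\frac7{30}J_2D-\frac15J_3$ and $\Phi=J_2D^2-J_3D-\frac15J_2^2$. By Lemma~\ref{lem:cov}(i), all three lie in the ideal of $\bd$.

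For the first two, this gives \eqref{eq:I1} and~\eqref{eq:I2} up to the coefficients of $T(L_2-L_3)$, $LD+DL$ and $L'$. Evaluate at the transversely isotropic $D$ with eigenvalues $6,-4,1$ on the vectors of rotational weight $0,\pm1,\pm2$. Here $J_2=70$, $J_3=90$ and $D\bd=6\bd$, and $L$ has eigenvalues $\frac{100}3(1,\frac12,-1)$. On vectors of weights $(1,1,-2)$, the omitted products vanish and both sides of~\eqref{eq:I1} equal $50\,T$. The eigenvalues of $D^3-\frac7{30}J_2D-\frac15J_3$ are $(100,-\frac{50}3,-\frac{100}3)$, which gives~\eqref{eq:I2}.

Similarly, up to terms quadratic in $\bd$,
\[
\ip{u,\Phi v}=\big(T\,[\kappa_1t_1t_2+\kappa_2(t_1^2+t_2^2)+\kappa_3t_3^2+\kappa_4J_2]\big)(u,v,\bd).
\]
Differentiate at $D_0$ in a direction $\Delta$ along which $J_2,J_3$ are stationary and $\bd$ has derivative $z$. Any $z$ can be obtained, since $Z$ is smooth at $D_0$. Take eigenvectors $u,v,z$ with eigenvalues $t_1,t_2,t_3$. The left side has derivative $30(t_1+t_2-1)\ip{u,\Delta v}$, and~\eqref{eq:I2} gives
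\[
10(t_1^2+t_1t_2+t_2^2-7)\ip{u,\Delta v}=(2t_1+2t_2+t_3)\,T(u,v,z).
\]
So the bracket takes the values $\frac{45}4,15,30,0$ at $(3,3,3)$, $(-2,-2,3)$, $(-2,-2,-2)$, $(3,-2,-2)$. Hence $(\kappa_1,\kappa_2,\kappa_3)=(\frac94,-\frac32,-3)$. Since $\Phi\equiv0$, this is~\eqref{eq:I3}.
\end{proof}

With $\bd$ as second argument, \eqref{eq:I1} reads $L'D\equiv DLD+2D^2L-2L''+{*}L^2$. Combining this with \eqref{eq:I3}, and with~\eqref{eq:I2} multiplied by $D$, we get
\begin{equation}\label{eq:I4}
3DL'\equiv8LD^2+2D^2L-2L''+{*}L^2
\end{equation}
and $20D^4\equiv3DLD+6(D^2L+LD^2)+{*}L^2$. Multiply the latter by $D$ on each side in turn, and use $D^5\equiv0$. This gives
\begin{equation}\label{eq:I5}
3DLD^2\equiv2LD^3-4D^3L+{*}L^2D+{*}DL^2 .
\end{equation}

\subsection{Trilinear forms as polynomials}

Put $s=t_1+t_2$, $r=t_1t_2$ and $t=t_3$. Define
\begin{align*}
3\lambda_3&=4t^2+st-2s^2+2r,\\
3\mu_3&=9t^3+st^2+s^2t+s^3-4rs,\\
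3\nu_3&=2t^4+st^3+(4r-3s^2)t^2+(16r-5s^2)st-s^4+8rs^2-4r^2,
\end{align*}
and define $\lambda_i,\mu_i,\nu_i$ by permuting indices.

\begin{lem}\label{lem:poly}
$TL_i\equiv T\lambda_i$, $T(DL)_i\equiv T\mu_i$ and $TL_i^2\equiv T\nu_i$.
\end{lem}

\begin{proof}
The first formula follows from~\eqref{eq:I1} and $T(L_1+L_2+L_3)\equiv0$. Put $m_i=T(DL)_i$. Polarize~\eqref{eq:R} to the letters $(\bd,x;y,z)$ and pair with $\ff$. This gives
\[
m_1-\tfrac12(m_2+m_3)\equiv TL_1'+T\lambda_1(t_1+t_2+t_3).
\]
Eliminating $L'$ by~\eqref{eq:I2}, we get $6m_1-m_2-m_3\equiv T\,[20t_1^3+2\lambda_1(t_2+t_3-t_1)]$. This system is invertible, and the $T\mu_i$ solve it. Finally, \eqref{eq:coinv} and~\eqref{eq:I1} give
\[
T(L_2^2-L_1^2)\equiv T(L_1-L_2)L_3\equiv T\,(t_1-t_2)(\mu_3+2s\lambda_3).
\]
With $T\sum L_i^2\equiv0$, this determines the $\nu_i$.
\end{proof}

The Cayley--Hamilton identity on $\HH$, and its derivative in the direction $L_z$, give $D^5\equiv0$ and $\sum_{i+j=4}D^iL_zD^j\equiv0$. So $T$ kills the ideal generated by the $t_i^5$ and the $(t_i^5-t_j^5)/(t_i-t_j)$. Let $t^{ijk}$ be the class of $t_1^it_2^jt_3^k$ modulo this ideal and the identification $t^{ijk}=t^{jik}$. In degree $5$,
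\begin{gather*}
t^{401}=-t^{104}-t^{203}-t^{302},\qquad t^{221}=-2t^{401}-2t^{311},\\
t^{320}=-t^{410}=t^{104}+t^{113}+t^{212}+t^{311}.
\end{gather*}
In degree $6$,
\begin{gather*}
t^{330}=-2t^{420},\quad t^{321}=-t^{411},\quad t^{303}=-t^{402}-t^{204},\quad t^{222}=-2t^{402}-2t^{312},\\
t^{114}=-t^{411}-t^{312}-t^{213},\qquad t^{420}=-t^{321}-t^{222}-t^{213}-t^{204}.
\end{gather*}
Both $3\nu_3t_1^2$ and $3\nu_3t_3^2$ reduce to $4t^{204}-4t^{402}+4t^{213}-2t^{312}+2t^{411}$. Therefore
\begin{equation}\label{eq:six}
T\,\nu_3(t_1^2+t_2^2-2t_3^2)\equiv0 .
\end{equation}

\subsection{The redundant generators}

\begin{prop}\label{prop:red}
\textup{(i)} The forms $g(\bd,u,v)$, $q(\bd,u,v)$ and $q(u,v,\bd w)$ reduce to lower terms.

\textup{(ii)} One of $p(\bd,\bd)$ and $\tr\bd^3$ is redundant.

\textup{(iii)} The form $p$ vanishes in $Q$ on $M_6$, and on a submodule of $M_5$ of type $(22)+(3)+2(21)+(2)+(11)$, of dimension $13$.

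\textup{(iv)} The image of $M_6$ in $Q$ under $f$ is spanned by its part $(41)$.
\end{prop}

\begin{proof}
(i) The first two claims follow from \eqref{eq:I3}, \eqref{eq:I5} and~\eqref{eq:I2}. For the third, expand eight polynomials $m$ of degree $5$. The middle columns give the coordinates of $3m$, and the last two will be used in (iv).
\[
\begin{array}{c|rrrrrr|cc}
m&t^{104}&t^{203}&t^{113}&t^{302}&t^{212}&t^{311}&F(m)/\beta&F'(m)/\beta\\\hline
\lambda_3t_3^3&2&-4&-2&0&0&0&0&1/5\\
\mu_3t_3^2&2&2&2&2&-2&0&0&2/5\\
\nu_3t_3&16&8&-2&4&2&-4&0&0\\
\nu_3t_1&16&8&8&4&2&1&0&0\\
\nu_1t_1&-8&-4&-4&-2&-1&-8&1&-1\\
\lambda_1t_1^3&-4&-1&-3&-3&-3&-5&3/5&-7/10\\\hline
\mu_3t_1t_2&0&4&5&4&-2&-6&13/15&\\
\mu_1t_2t_3&2&0&1&0&3&8&&7/10
\end{array}
\]
The first six rows are independent. (Rows $3,4,5$ isolate $t^{311}$ and $t^{113}$, and the rest is immediate.) They represent $T$ with $LD^3$, $DLD^2$, or $L^2$ and $D$, applied to its arguments. By \eqref{eq:I2} and~\eqref{eq:I5} these are all values of $f$. Hence so is $q(u,v,\bd w)\equiv T\mu_3t_1t_2$.

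(ii) The invariant $J_2^3-30J_3^2$ vanishes at $D_0$, so it lies in the ideal of $\bd$. By Proposition~\ref{prop:four} it is a combination of $J_2\ip{\bd,\bd}$, $p(\bd,\bd)$ and $\tr\bd^3$. It is not divisible by $J_2$.

(iii) Traces of six or more letters of $E$ vanish in $Q$, by (F2). So $p$ is well defined on $M_5$ and $M_6$, and the starred terms below can be dropped.

Evaluate~\eqref{eq:I4} on $(X^2y,x^2)$. By the first formula of~\eqref{eq:R2}, with $z=D\bd$ and $z=\bd$, all that remains is $8p(x^2,(X^2y)\bd)\equiv0$. By the second, $p$ kills the elements $x\cdot((X^2y)(X\bd))$. These span $M_6$ as $x,y$ range over $E$.

Next, pair~\eqref{eq:E} for $z=D\bd$ with $\ff$. Apply~\eqref{eq:I4}, and simplify by~\eqref{eq:E} for $z=\bd$. We find that $p$ kills
\[
\rho(x,y)=8\,x\cdot(\bd(xy^2))+8\,y\cdot(\bd(yx^2))+3\,\bd\cdot(x^2y^2).
\]
By~\eqref{eq:six}, it also kills
\[
\sigma(u,v,w)=u\cdot(v(\bd^2w))+v\cdot(u(\bd^2w))-2\,w\cdot(\bd^2(uv)).
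\]
Both maps commute with $\mathrm{GL}(E')$ and with the polarizations that replace a letter of $E'$ by $\bd$. We compute
\[
\rho(\bd,y)=2\,\bd\cdot L^2(y^2),\qquad\sigma(x,x,x)=6\,x\cdot X^2(\bd^2),\qquad\sigma(\bd,y,z)=-2\,\bd\cdot(y(L^2z)).
\]
By Proposition~\ref{prop:M}(ii), the first two are nonzero, and so is the skew part of the third. The map $\rho$ is defined on $[22]=(22)+(21)+(2)$. It is nonzero on $(2)$, hence on the two parts from which $(2)$ arises by polarization. Likewise the image of $\sigma$ contains $(3)$, $(11)$, and a module $(21)$ that polarizes to $(11)$. The two modules $(21)$ are distinct, because $\rho$ takes values in $[32]+[221]$, which contains no $(11)$.

(iv) For $x,y\in E$, put $\beta=f(\bd,(X^2y)(X\bd))$. In $M_6$ this corresponds to $(x\wedge y\wedge\bd)\otimes\bd\,x\,x$, so it suffices to prove $\beta\equiv0$.

The congruence expressing $q(z,x^2,y^2)-q(z,xy,xy)$ by lower terms was proved, at~\eqref{eq:zK}, for independent $x,y,z$. By Lemma~\ref{lem:cov}(i), those terms can be taken linear in $D$ and in $\bd$. By averaging, they can be taken of type $[22]$ in $x,y$. For $x,y,z\in E$ they therefore come from an equivariant map $E\otimes E\otimes[22]\to M_6$. This map is zero by Pieri's rule. Polarizing, we obtain
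\begin{equation}\label{eq:link}
q(x,x^2,\bd y)\equiv q(\bd x,x,xy).
\end{equation}
We evaluate both sides with the table. Put
\[
F(m)=\tfrac12(Tm)(x^2,x,y)+\tfrac12(Tm)(x,x^2,y),\qquad F'(m)=(Tm)(x,x,xy).
\]
Then~\eqref{eq:link} says $F(\mu_3t_1t_2)\equiv F'(\mu_1t_2t_3)$. For an operator $W$,
\begin{align*}
F(W_3)&\equiv0,&F(W_1)&\equiv\tfrac12\ip{xy,Wx^2}-\ip{X^2y,Wx},\\
F'(W_3)&=\ip{x^2,W(xy)},&F'(W_1)&=\ip{X^2y,Wx}.
\end{align*}
The values needed are the following multiples of $\beta$:
\[
\begin{array}{c|ccc|c}
W&L^2D&LDL&LL'&LD^3\\\hline
\ip{x^2,W(xy)}&0&0&2&1/5\\
\ip{xy,Wx^2}&0&0&-2&-1/5\\
\ip{X^2y,Wx}&-1&-2&-1&-7/10
\end{array}
\]
The zeros and the entry $-2$ under $LDL$ come from Proposition~\ref{prop:M}(iii). The column $LL'$ comes from the alternation of $T(X^iy,X^j\bd,X^kD\bd)$. For the entry $-1$ under $L^2D$, identify $(X^2y)(Xz)$ with $(x\wedge y\wedge z)\otimes xx$. Polarization gives $(X^2y)\bd^2=2(x\wedge y\wedge\bd)\otimes x\bd$, so $f(x,(X^2y)\bd^2)\equiv2\beta$. The last column follows from~\eqref{eq:I2}.

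This gives rows $1,3,5,6$ of the first table, and row $2$ follows from~\eqref{eq:I5}. In row $4$, the terms are $f(x^2,x(\bd^2y))+f(x,x^2(\bd^2y))$ and $f(x,x(\bd^2(xy)))$. Both vanish, by Proposition~\ref{prop:M}(iii) and Lemma~\ref{lem:J}. On the six monomials we therefore have
\[
10F=(0,-1,2,-1,0,-4)\beta,\qquad20F'=(0,-1,-4,11,-6,8)\beta .
\]
The last two rows follow, and~\eqref{eq:link} becomes $\frac{13}{15}\beta\equiv\frac7{10}\beta$. Hence $\beta\equiv0$.
\end{proof}

\section{Minimality}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions \ref{prop:four}, \ref{prop:M}, \ref{prop:Y} and~\ref{prop:red} give generators of $\cA$ in the following numbers.
\[
\begin{array}{l|cccccccccccc}
\text{height}&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
J_2,J_3,\text{ traces}&1&1&6&&10&&6&&3&&&\\
f&&&&6&&18&&39&&48&&4\\
p&&&&&5&&18&&39&&35&\\
g&&&&&&&4&&12&&15&\\
q&&&&&&&&4&&8&&10\\\hline
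\text{total}&1&1&6&6&15&18&28&43&54&56&50&14
\end{array}
\]
There are $292$ of them. By the branching rule, they form a $\mathrm{GL}(E')$-module $\Gamma$ with the multiplicities below.
\[
\begin{array}{c|ccccccccccc}
\text{degree in }D&0&1&2&3&4&5&6&7&8&9&10\\\hline
(0)&&&1&1&1&1&1&1&1&1&1\\
(1)&&&1&1&2&2&2&2&2&1&1\\
(2)&1&1&2&2&3&3&3&2&1&&\\
(11)&&&&1&1&2&2&2&1&&\\
(3)&1&1&2&3&3&2&1&&&&\\
(21)&&1&2&3&4&4&2&&&&\\
(4)&&1&2&2&2&&&&&&\\
(31)&&1&2&4&3&&&&&&\\
(22)&1&1&2&2&1&&&&&&\\
(5)&&&1&1&&&&&&&\\
(41)&&1&2&2&&&&&&&\\
(32)&&1&1&&&&&&&&
\end{array}
\]
Sorting their weight vectors by degree, and adding the two scalars, gives the table of the theorem. It remains to show that the kernel of $\Sym\Gamma\to\cA$ contains no element with a nonzero linear part.

The multiplicity of $\HH_l$ in a module is the dimension of its rotational weight $l$ minus that of weight $l+1$. In this way we find the dimensions of $N_l$ in degree $e$; a dash marks a value we do not need.
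\begin{equation}\label{eq:N}
\begin{array}{c|ccccc}
e&l=0&4&6&7&8\\\hline
2&6&6&0&0&0\\
3&10&18&10&0&0\\
4&27&75&36&15&15\\
5&63&216&153&-&60\\
6&147&-&-&-&-
\end{array}
\end{equation}
Combine this with $\CC[\HH_4]\simeq\CC[Z]\otimes\CC[\HH]$, \eqref{eq:orders} and Lemma~\ref{lem:cov}(i). In heights $2,\dots,12$, the algebra $\cA$ has dimensions
\[
1,\ 1,\ 7,\ 7,\ 23,\ 31,\ 78,\ 126,\ 267,\ 435,\ 858 .
\]
Those of $\Sym\Gamma$ are the same, except that the last is $864$. So the kernel is zero up to height $11$, and has dimension $6$ in height $12$.

We exhibit these six relations. Put $R(x,y)=\ip{x,(1+tD)^{-1}y}$. The expression
\[
t^2\det(1+tD)\,\big(R(x,x)R(y,y)-R(x,y)^2\big)
\]
is the coefficient of $\alpha\alpha'$ in the $5\times5$ determinant $\det(1+t(D+\alpha\,x\otimes x+\alpha'\,y\otimes y))$. Its coefficient of $t^6$ therefore vanishes. For $x,y\in E$ this is a relation of height $12$ among products, so it has no linear part. Its component in $\Sym^2\Gamma_6$, where $\Gamma_6$ is the part of height $6$, is $p(x,x)p(y,y)-p(x,y)^2$. The $p(x,y)$ with $x\in E'$ and $y\in E$ give five independent elements of $\Gamma_6$. So this component is nonzero on each part of $[22]=(22)+(21)+(2)$, and we have the whole kernel in height $12$.

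The generators of height $13$ have degree $3$ in $D$ and types $(5)$ and $(41)$. A dependence among them would thus appear in multidegree $(3,4,1)$. The orders in $\Sym^3\HH_4$ are $0,2,3,4,4,5,6,6,7,8,9,10,12$. The multiplicities of $\HH_0,\dots,\HH_{10}$ in $\Sym^4\HH\otimes\HH$ are $2,2,5,5,6,4,5,3,2,1,1$. So $\cA$ has dimension $45$ in this multidegree. In $\Sym\Gamma$ there are $3$ generators, $6$ multiples of $J_2$, $2$ multiples of $J_3$ and $34$ other products, which also makes $45$. The kernel is zero there, and the basis is minimal.
\end{proof}

\appendix

\section{Identities for $3\times3$ matrices}

Here juxtaposition is the matrix product, $\ip w=\xi^tw\xi$ with $\xi$ isotropic, and $x,y,z,s,t$ are deviators. Modulo invariants, every word satisfies $w^3\equiv0$. Hence $uvu\equiv-u^2v-vu^2$, and the sum of the six products of any three words vanishes.

\begin{lem}\label{lem:id}
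Put $S=x^2y^2+y^2x^2$. Then $zS+Sz\equiv0$. Relations \eqref{eq:R} and~\eqref{eq:E} hold. The elements of $\cJ_1\cdot\cJ_4$ of weight $x^2y^2z$ that are symmetric in $x,y$ lie in $\cJ_2\cdot\cJ_3$.
\end{lem}

\begin{proof}
Put $A=zS+Sz$ and $B=xyzyx+yxzxy$. The triple $(x^2,y^2,z)$ gives $x^2zy^2+y^2zx^2\equiv-A$. Expanding $B$ by the rule for $uvu$ then gives $B\equiv-A$. The triple $(xy,yx,z)$ gives $B\equiv2A$. So $A\equiv0$.

With $N=\xi\xi^t$, the linearized Cayley--Hamilton identity is $x^2N+xNx+Nx^2\equiv\ip xx+\ip{x^2}$. Hence, for any words $u,v$,
\[
\ip{ux^2}\ip v+\ip{ux}\ip{xv}+\ip u\ip{x^2v}\equiv\ip x\ip{uxv}+\ip{x^2}\ip{uv}.
\]
The case $u=v=y$ is~\eqref{eq:R}. Let $\Sigma$ add to an expression its image under $x\leftrightarrow y$, and put
\begin{gather*}
F_1=\ip z\ip{x^2y^2},\qquad F_2=\Sigma\big(\ip{x^2}\ip{zy^2}-\ip{xy}\ip{zxy}\big),\qquad F_3=\Sigma\ip{zx}\ip{xy^2},\\
H=\Sigma\ip x\ip{zxy^2},\qquad H'=\Sigma\ip x\ip{zy^2x}.
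\end{gather*}
Take $(u,v)=(z,y^2)$, $(zy,y)$ and $(yz,y)$, and apply $\Sigma$. Use $\ip{xzw}\equiv-\ip{zxw}-\ip{zwx}$ for $w=y$ and $w=y^2$. We get
\[
H\equiv F_3+2F_1,\qquad F_2\equiv2H+H'+F_3,\qquad2F_2\equiv H+2H'-F_3 .
\]
Therefore $F_1\equiv H\equiv-F_3$, which proves~\eqref{eq:E}, and $H'\equiv F_2+F_3$. The last claim follows, because the elements in question are spanned by $F_1,H,H'$.
\end{proof}

\begin{lem}\label{lem:odd}
Every covariant of deviators of odd order at least $5$ lies in the ideal $I$ generated by the invariants of positive degree and the Jacobians of covariants of order $2$.
\end{lem}

\begin{proof}
Write $[u,v,w]=\det(u\xi,v\xi,w\xi)$. For symmetric $s,t$, the form $[1,s,t]$ is a multiple of their Jacobian. A skew matrix $\Omega$ corresponds to a covariant $\omega$ of order $1$. With a suitable sign convention, $[1,\Omega,w]=\omega\ip w$. Cramer's rule gives
\[
\ip s[u,v,w]=\ip{su}[1,v,w]+\ip{sv}[u,1,w]+\ip{sw}[u,v,1].
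\]
By (F1) it is thus enough to prove that $\omega\ip s\ip t\in I$. We use the identity
\[
[x,u,t]+[1,xu,t]+[1,u,xt]=0,
\]
valid because $\tr x=0$, and multiply it by $\ip s$.

Take $u=y$ symmetric, and let $\omega_{xy}$ correspond to $xy-yx$. Modulo $I$, the identity says that $\omega_{xy}\ip s\ip t$ is symmetric in $y,t$. It is also skew in $x,y$, so it lies in $I$. Now take $u=\Omega'$ skew, and assume the claim for $\Omega'$. The identity and Cramer's rule give the claim for $x\Omega'+\Omega'x$. Every skew covariant is a combination of these two kinds, so induction on the degree finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} S. Abeasis and M. Pittaluga, \emph{On a minimal set of generators for the invariants of $3\times3$ matrices}, Comm. Algebra 17 (1989), 487--499.
\bibitem{Bac} G. Backus, \emph{A geometrical picture of anisotropic elastic tensors}, Rev. Geophys. Space Phys. 8 (1970), 633--671.
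\bibitem{BKO} J.-P. Boehler, A. A. Kirillov and E. T. Onat, \emph{On the polynomial invariants of the elasticity tensor}, J. Elasticity 34 (1994), 97--110.
\bibitem{Coh} P. M. Cohn, \emph{On homomorphic images of special Jordan algebras}, Canad. J. Math. 6 (1954), 253--264.
\bibitem{Lop} A. A. Lopatin, \emph{Relatively free algebras with the identity $x^3=0$}, arXiv:math/0606519.
\bibitem{LF} A. A. Lopatin and R. J. S. Ferreira, \emph{Minimal generating and separating sets for $O(3)$-invariants of several matrices}, arXiv:1810.10397.
\bibitem{Oli} M. Olive, \emph{About Gordan's algorithm for binary forms}, arXiv:1403.2283.
\bibitem{OKA} M. Olive, B. Kolev and N. Auffray, \emph{A minimal integrity basis for the elasticity tensor}, arXiv:1605.09561.
\bibitem{OKDD} M. Olive, B. Kolev, R. Desmorat and B. Desmorat, \emph{Characterization of the symmetry class of an elasticity tensor using polynomial covariants}, arXiv:1807.08996.
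\bibitem{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.
\bibitem{Shi} T. Shioda, \emph{On the graded ring of invariants of binary octavics}, Amer. J. Math. 89 (1967), 1022--1046.
\bibitem{SR} A. J. M. Spencer and R. S. Rivlin, \emph{Finite integrity bases for five or fewer symmetric $3\times3$ matrices}, Arch. Rational Mech. Anal. 2 (1958/59), 435--446.
\bibitem{Wey} J. Weyman, \emph{Gordan ideals in the theory of binary forms}, J. Algebra 161 (1993), 370--391.
\end{thebibliography}

\end{document}
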